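\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Aut}{Aut}

\title[Automatic continuity and similarity]{On automatic continuity and similarity for isomorphisms of multiplier algebras of Nevanlinna-Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

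\begin{document}

\begin{abstract}
Hartz classified the multiplier algebras of unitarily invariant complete Nevanlinna-Pick spaces on homogeneous varieties in a finite dimensional ball, under a hypothesis called tameness. We show that this hypothesis can fail and that it is not needed. In fact, every algebraic isomorphism between multiplier algebras of irreducible complete Nevanlinna-Pick spaces is a weak* homeomorphism. We then extend the classification to the infinite dimensional ball, and to circle invariant spaces on weighted homogeneous affine varieties. For the latter class, which contains all the spaces classified by Hartz, every isomorphism of the multiplier algebras is implemented by an invertible composition operator between the Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

We study algebraic isomorphisms between multiplier algebras of complete Nevanlinna-Pick spaces. For restrictions of the Drury-Arveson space to homogeneous varieties in a finite dimensional ball, these algebras were classified in \cite{DRS11,Hartz12}. Hartz \cite[Theorems 11.3 and 11.5]{Hartz17} extended the classification to restrictions of unitarily invariant complete Nevanlinna-Pick spaces. A survey of the subject is \cite{SS16}.

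To obtain a map between the varieties from an isomorphism, one has to know that its adjoint takes point evaluations to point evaluations, or equivalently that the isomorphism is weak* continuous. In \cite[Theorem 5.6]{DRS15}, this is proved for varieties in a finite dimensional ball that are finite unions of irreducible varieties and a discrete variety. In \cite{Hartz17}, it is proved if one of the spaces is \emph{tame}, which means that the only characters lying over the open ball are point evaluations. Whether all the spaces in question are tame is left open there. Both arguments depend on the fibres of the maximal ideal space being trivial, and this fails in the infinite dimensional ball \cite{DHS15a}. The same issue arises for noncommutative varieties: weak* continuity is proved for homogeneous varieties in a finite dimensional row ball in \cite{SSS20}, and it is a hypothesis in the recent classification \cite{SSSS26}.

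We prove that an isomorphism between multiplier algebras of irreducible complete Nevanlinna-Pick spaces is always weak* continuous. No assumption is made on the dimension, the varieties or the kernels. This removes tameness from the theorems of Hartz. The gain is real, since we also construct spaces that are not tame.

Our second main result strengthens the conclusion of those theorems and dispenses with unitary invariance. In \cite{Hartz17}, a given isomorphism is modified to a graded one, and the modified isomorphism is shown to be a similarity. We show that the given isomorphism is itself a similarity, and that this holds for circle invariant spaces on weighted homogeneous affine varieties. Two such spaces have isomorphic multiplier algebras exactly when their kernels are comparable after a polynomial change of variables. We do not decide whether isomorphisms are similarities for arbitrary complete Nevanlinna-Pick spaces.

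Both results rest on a factorization theorem of Aleman, Hartz, McCarthy and Richter \cite{AHMR17}, which is recalled in Section \ref{sec:prelim} together with the other background that we need.

In Section \ref{sec:auto}, we construct a peak multiplier for every character that is not weak* continuous, and deduce automatic weak* continuity (Theorem \ref{thm:auto}).

In Section \ref{sec:wild}, we exhibit a unitarily invariant space for which every fibre over the open ball contains a copy of $\beta\bN\setminus\bN$.

In Section \ref{sec:finite}, we introduce graded spaces of finite type. We show that isomorphisms between their norm closed algebras extend to the multiplier algebras.

In Section \ref{sec:equal}, we prove that two graded spaces with the same multipliers coincide if one of them is of finite type, even when the gradings are unrelated. The proof averages over the Lie group generated by the two circle actions.

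Section \ref{sec:iso} contains the classification results. Theorem \ref{thm:main} covers spaces of finite type, and Theorem \ref{thm:unitary} covers unitarily invariant spaces in any dimension $d\le\infty$. We also obtain an explicit algebraic classification for kernels on Reinhardt sets. The isometric problem for such kernels with polynomial reciprocal was recently solved by Ahmed, Das and Sahu \cite{ADS26}.

\section{Preliminaries}
\label{sec:prelim}

Our reference for reproducing kernel Hilbert spaces is \cite{AM02}. All spaces are separable. The kernel of a space $\cH$ is denoted by $K_\cH$, and it is assumed not to vanish on the diagonal whenever we speak of multipliers. We write $\delta_x$ for evaluation at $x$.

The algebra $\Mult(\cH)$ is weak* closed in $\mathcal B(\cH)$, and on bounded sets its weak* topology is that of pointwise convergence. By the Krein-Smulian theorem, a bounded linear map $\Phi$ between multiplier algebras is therefore weak* continuous if and only if all the functionals $\delta_y\circ\Phi$ are. All our algebras are commutative and semisimple, so homomorphisms between them are bounded.

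For kernels, $K_1\le K_2$ means that $K_2-K_1$ is positive semidefinite. Let $\cH$ and $\cK$ be spaces on $X$ and $Y$, and let $F:Y\to X$ be a bijection. We write $C_Ff=f\circ F$ and $(K_\cH\circ F)(z,w)=K_\cH(F(z),F(w))$. The space with this kernel is $\cH\circ F=\{f\circ F:f\in\cH\}$, normed so that $C_F$ is unitary. By Aronszajn's inclusion theorem, $C_F:\cH\to\cK$ is invertible with $\|C_F^{\pm1}\|\le C$ if and only if
\begin{equation}
\label{eq:aron}
C^{-2}K_\cK\le K_\cH\circ F\le C^2K_\cK .
\end{equation}
In this case $C_FM_\varphi C_F^{-1}=M_{\varphi\circ F}$, so $F$ induces an isomorphism of the multiplier algebras.

By a \emph{complete Pick space} we mean a normalized irreducible complete Nevanlinna-Pick space. Thus
\[
K_\cH(x,y)=\frac1{1-\langle b(x),b(y)\rangle},
\]
where $b$ is an injective map from $X$ into the open unit ball $\bB_\infty$ of $\ell^2$ that vanishes at a point $x_0$, the \emph{base point}. Any irreducible complete Nevanlinna-Pick kernel can be rescaled to this form, with any prescribed base point and without changing the multiplier algebra \cite[Section 2.6]{AM02}.

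In a complete Pick space, the functions $K_\cH(\cdot,y)^{\pm1}$ are multipliers. Hence $\Mult(\cH)$ separates points and is dense in $\cH$. The inclusion $\Mult(\cH)\subset\cH$ is contractive and weak*-weak continuous. Put
\[
S_0(\cH)=\{\psi\in\Mult(\cH):\|\psi\|_{\Mult(\cH)}\le1,\ \psi(x_0)=0\}.
\]
Positivity of the Pick matrix at $x_0$ and $x$ gives
\begin{equation}
\label{eq:schwarz}
|\psi(x)|^2\le1-K_\cH(x,x)^{-1}<1\qquad(\psi\in S_0(\cH),\ x\in X).
\end{equation}

The following is \cite[Theorem 1.1, Lemma 4.1 and Proposition 4.2]{AHMR17}. For the Drury-Arveson space, part (a) goes back to \cite{ABK02}.

\begin{thm}[Aleman-Hartz-McCarthy-Richter]
\label{thm:AHMR}
Let $\cH$ be a complete Pick space.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item If $\|f\|_\cH\le1$, then $f(1-\psi)$ is a multiplier of norm at most $1$ for some $\psi\in S_0(\cH)$.
\item A character $\rho$ of $\Mult(\cH)$ is weak* continuous if and only if it is bounded for the norm of $\cH$, if and only if $\sup\{|\rho(\psi)|:\psi\in S_0(\cH)\}<1$.
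\end{enumerate}
\end{thm}

A complete Pick space is \emph{algebraically consistent} if every weak* continuous character of its multiplier algebra is a point evaluation, see \cite[Proposition 5.6]{Hartz17}. This can always be arranged by enlarging $X$ \cite[Section 4]{AHMR17}.

Next, let $\bT$ act on $X$ in such a way that $K_\cH(\lambda x,\lambda y)=K_\cH(x,y)$ and $\lambda\mapsto K_\cH(\lambda x,y)$ is continuous. Then $\cH$ is the orthogonal sum of the spaces
\[
\cH_n=\{f\in\cH:f(\lambda x)=\lambda^nf(x)\text{ for all }\lambda\in\bT,\ x\in X\},
\]
and we write $f=\sum f_n$ accordingly. As in \cite{Hartz17}, the complete Pick space $\cH$ is \emph{standard graded} if $\cH_0=\bC1$ and $\cH_n=0$ for $n<0$. Then $f_0=f(x_0)$, and $x_0$ is the unique fixed point of the action. By \cite[Proposition 6.4]{Hartz17}, homogeneous elements are multipliers and
\begin{equation}
\label{eq:hom}
\|f\|_{\Mult(\cH)}=\|f\|_\cH\qquad(f\in\cH_n).
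\end{equation}
Let $P(\cH)$ be the algebraic sum of the $\cH_n$, and let $A(\cH)$ be its norm closure in $\Mult(\cH)$. The Fej\'er means of a multiplier $\varphi$ belong to $P(\cH)$, have norm at most $\|\varphi\|$ and converge weak* to $\varphi$. For $0\le s<1$, the Abel mean $D_s\varphi=\sum s^n\varphi_n$ defines a contractive homomorphism of $\Mult(\cH)$ into $A(\cH)$. If $\varphi\in A(\cH)$, then $D_s\varphi\to\varphi$ in norm as $s\to1$.

Finally, let $1\le d\le\infty$, with $\bC^\infty=\ell^2$. A \emph{unitarily invariant complete NP-space} is a complete Pick space with kernel $\sum_{n}a_n\langle z,w\rangle^n$, where $a_0=1$, all $a_n>0$, and $\sum a_nt^n$ has radius of convergence $1$. Its domain is $\bB_d$ if $\sum a_n=\infty$, and $\ol{\bB_d}$ otherwise. The choice $a_n=1$ gives the Drury-Arveson space $H^2_d$. In each of these spaces, the homogeneous elements of degree $n$ are the functions $z\mapsto\langle z^{\otimes n},\xi\rangle$ with $\xi\in(\bC^d)^{\otimes n}$.

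A \emph{homogeneous variety} $V\subset\bC^d$ is the common zero set of a family of such functions of positive degree. We write $\cH_V$ for the restriction of $\cH$ to the part of $V$ in its domain. It is standard graded, the kernel of $(\cH_V)_n$ is $a_n\langle z,w\rangle^n$, and it is algebraically consistent by \cite[Lemmas 5.3 and 5.4]{Hartz17}. For $d<\infty$, these are the spaces called $\cH_I$ in \cite{Hartz17}.

\section{Automatic weak* continuity}
\label{sec:auto}

We first show that the supremum in Theorem \ref{thm:AHMR} (b) is attained when it equals $1$. Compactness is of no help here, as the character is not weak* continuous. We sum functions of positive real part instead, as in the classical construction of peak functions for $H^\infty$ (compare \cite{AL71}).

\begin{prop}
\label{prop:peak}
Let $\cH$ be a complete Pick space, and let $\rho$ be a character of $\Mult(\cH)$ that is not weak* continuous. Then $\rho(q)=1$ for some $q\in S_0(\cH)$.
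\end{prop}

\begin{proof}
By Theorem \ref{thm:AHMR} (b), for each $k\ge1$ there is $\psi_k\in S_0(\cH)$ of norm less than $1$ such that the multiplier $h_k=(1+\psi_k)/(1-\psi_k)$ satisfies $\rho(h_k)\in[4^k,\infty)$. The operator $M_{h_k}$ has non-negative real part, and $h_k(x_0)=1$. By \eqref{eq:schwarz}, the sequence $(h_k(x))_k$ is bounded for each $x$. For any set $E$ of positive integers, we may thus define functions on $X$ by
\[
g_E=\sum_{k\in E}2^{-k}h_k,\qquad v_E=\frac1{1+g_E}.
\]
If $E$ is finite, then $M_{g_E}$ has non-negative real part, so $1-2v_E=(g_E-1)/(g_E+1)$ is a multiplier of norm at most $1$. By taking pointwise limits, we see that the same is true for every $E$. In particular, $|1-2\rho(v_E)|\le1$, and hence $\operatorname{Re}\rho(v_E)\ge0$.

Let $v$ be the function $v_E$ for the set of all positive integers, and let $u_k$ be the one obtained by omitting $k$. Then
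\[
v\,(1+2^{-k}h_ku_k)=u_k
\]
is an identity between multipliers. With $t=\rho(u_k)$ and $c=2^{-k}\rho(h_k)\ge2^k$, it gives $\rho(v)(1+ct)=t$. Since $\operatorname{Re}t\ge0$, we have $|1+ct|\ge\max(1,c|t|)$, so $|\rho(v)|\le2^{-k}$. This holds for every $k$, so $\rho(v)=0$. As $v(x_0)=1/2$, we may take $q=1-2v$.
\end{proof}

An isomorphism need not take $q$ to a contraction. It does preserve power boundedness, and this is enough. Note that only one of the two spaces in the next theorem is assumed to have the Pick property.

\begin{thm}
\label{thm:auto}
Let $\cH$ be a complete Pick space, let $\cK$ be a reproducing kernel Hilbert space on a set $Y$, and let $\Phi:\Mult(\cH)\to\Mult(\cK)$ be an injective unital homomorphism.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item If $\Phi$ is surjective, then it is a weak* homeomorphism.
\item If $0$ and $1$ are the only idempotents in $\Mult(\cK)$, then $\Phi$ is weak* continuous.
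\end{enumerate}
\end{thm}

\begin{proof}
In both cases, the range of $\Phi$ contains every idempotent of $\Mult(\cK)$. Suppose that $\delta_y\circ\Phi$ is not weak* continuous for some $y\in Y$. Proposition \ref{prop:peak} provides $q\in S_0(\cH)$ with $\Phi(q)(y)=1$. Characters are contractive, so $|\Phi(q)|\le1$ on $Y$. The multipliers
\[
\Big(\frac{1+\Phi(q)}2\Big)^n=\Phi\Big(\Big(\frac{1+q}2\Big)^n\Big)
\]
have norm at most $\|\Phi\|$, and they converge pointwise to the indicator function $e$ of the set where $\Phi(q)=1$. Thus $e$ is a non-zero idempotent multiplier, and $e=\Phi(p)$ for some $p\ne0$. From $e\,(1-\Phi(q))=0$ and injectivity, we get $p\,(1-q)=0$. But $1-q$ has no zeros by \eqref{eq:schwarz}, so $p=0$, a contradiction.

Hence every $\delta_y\circ\Phi$ is weak* continuous, and so is $\Phi$. In case (a), the preadjoint of $\Phi$ is invertible, so $\Phi^{-1}$ is weak* continuous too.
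\end{proof}

\begin{cor}
\label{cor:comp}
Let $\cH$ and $\cK$ be algebraically consistent complete Pick spaces on $X$ and $Y$. Every algebraic isomorphism $\Phi:\Mult(\cH)\to\Mult(\cK)$ has the form $\Phi(\varphi)=\varphi\circ F$ for a bijection $F:Y\to X$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:auto}, $\Phi^*$ restricts to a bijection between the sets of weak* continuous characters, which are $Y$ and $X$.
\end{proof}

In particular, let $V,W\subset\bB_d$, $d\le\infty$, be arbitrary common zero sets of functions in $H^2_d$. Then every isomorphism of $\Mult(H^2_d|_V)$ onto $\Mult(H^2_d|_W)$ is composition with a bijection $F:W\to V$, and the coordinates of $F$ and $F^{-1}$ are multipliers. Neither the geometric hypothesis of \cite[Theorem 5.6]{DRS15} nor finiteness of $d$ is required for this conclusion.

\section{Spaces that are not tame}
\label{sec:wild}

Let $d<\infty$ and let $\cH$ be a unitarily invariant complete NP-space. The \emph{fibre} of $\Mult(\cH_V)$ over a point $w$ is the set of characters $\rho$ with $(\rho(z_1),\dots,\rho(z_d))=w$. Thus $\cH$ is tame if all fibres of $\Mult(\cH)$ over $\bB_d$ are singletons.

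The next result answers the question from \cite[Section 8]{Hartz17} of whether tameness can fail. For $H^2_\infty$, large fibres arise from interpolating sequences that converge weakly to an interior point \cite{DHS15a}. We embed a disc in $\bB_\infty$ in such a way that some of these characters descend to it.

\begin{thm}
\label{thm:wild}
There are integers $1=n_1<n_2<\cdots$ with the following property. For every $d<\infty$, the space $\cH$ on $\bB_d$ with kernel
\[
\Big(1-\sum_{k=1}^\infty2^{-k}\langle z,w\rangle^{n_k}\Big)^{-1}
\]
is a unitarily invariant complete NP-space, and for every homogeneous variety $V\neq\{0\}$, each fibre of $\Mult(\cH_V)$ over $V\cap\bB_d$ contains a copy of $\beta\bN\setminus\bN$.
\end{thm}

\begin{proof}
Put $c_k=2^{-k/2}$. Let $k\ge2$ and suppose that $n_1,\dots,n_{k-1}$ have been chosen. Set $p_k(t)=(c_1t^{n_1},\dots,c_{k-1}t^{n_{k-1}})$ and
\begin{align*}
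\Omega_k&=\{(t,s)\in\bC^2:\|p_k(t)\|^2+|s|^2<1\},\\
L_k&=\{(t,s)\in\bC^2:\|p_k(t)\|^2+|s|^2\le1-1/k\}.
\end{align*}
Then $\Omega_k$ is a connected open set containing $\ol\bD\times c_k\ol\bD$, and $L_k$ is a compact subset of it. Let $\cF_{k,N}$ be the set of holomorphic functions $G:\Omega_k\to\ol\bD$ such that
\[
|G(t,c_kt^N)|\le|t|^{N^2}\qquad(t\in\bD).
\]

We claim that if $N$ is large, then $|G|\le1/k$ on $L_k$ for all $G\in\cF_{k,N}$. If not, Montel's theorem yields $N_i\to\infty$ and $G_i\in\cF_{k,N_i}$ converging locally uniformly to some $G\ne0$. Fix $\zeta\in\bT$ and $\sigma\in\bD\setminus\{0\}$, and choose $N_i$-th roots $t_i$ of $\sigma$ with $t_i\to\zeta$. Then $|G_i(t_i,c_k\sigma)|\le|\sigma|^{N_i}$, so $G(\zeta,c_k\sigma)=0$. By the maximum principle in the first variable, $G$ vanishes on $\bD\times c_k(\bD\setminus\{0\})$, and hence on $\Omega_k$. This contradiction proves the claim. Let $n_k>n_{k-1}^2$ be an integer $N$ for which the claim holds.

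The resulting kernel has $a_1=1/2$, converges on $\bB_d\times\bB_d$, and satisfies $\sum a_n=\infty$ because $\sum2^{-k}=1$. So $\cH$ is a unitarily invariant complete NP-space on $\bB_d$.

Assume first that $d=1$, and let $j(t)=(c_kt^{n_k})_{k\ge1}\in\bB_\infty$ for $t\in\bD$. By the Pick property, the homomorphism
\[
R:\Mult(H^2_\infty)\to\Mult(\cH),\qquad g\mapsto g\circ j,
\]
is onto. Let $g\in\ker R$ have norm at most $1$, and define $G(t,s)=g(p_k(t),s,0,\dots)$ on $\Omega_k$. As $g$ is Lipschitz near $0$,
\[
G(t,c_kt^{n_k})=g(p_{k+1}(t),0,\dots)-g(j(t))=O(|t|^{n_{k+1}})\qquad(t\to0).
\]
The Schwarz lemma and $n_{k+1}>n_k^2$ show that $G\in\cF_{k,n_k}$. Hence $|G|\le1/k$ on $L_k$.

Now fix $\lambda\in\bD$. Since $\|p_k(\lambda)\|\le|\lambda|$, for all large $k$ there is a point $w_k=(p_k(\lambda),s_k,0,\dots)$ with $\|w_k\|^2=1-1/k$. We have just shown that $g(w_k)\to0$ for every $g\in\ker R$. Any sequence in $\bB_\infty$ whose norms tend to $1$ has a subsequence that is interpolating for $\Mult(H^2_\infty)$ \cite[Proposition 9.1]{DHS15}. Let $(w_{k_i})$ be such a subsequence. For $\omega\in\beta\bN\setminus\bN$, the formula
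\[
\rho_\omega(Rg)=\lim_{i\to\omega}g(w_{k_i})
\]
gives a well defined character of $\Mult(\cH)$. The map $\omega\mapsto\rho_\omega$ is continuous, and it is injective by interpolation. Taking $g=z_1/c_1$ shows that $\rho_\omega$ lies over $\lambda$.

In general, write a point of $V\cap\bB_d$ as $\lambda e$ with a unit vector $e\in V$. Restriction to the disc $\bD e$ maps $\Mult(\cH_V)$ onto the algebra just considered. Its adjoint embeds the fibre over $\lambda$ into the fibre over $\lambda e$.
\end{proof}

By \cite[Proposition 8.8]{Hartz17}, the corona theorem fails for these spaces. A different counterexample to the corona theorem, on the closed disc, was given in \cite[Theorem 1.6]{AHMR17}.

\section{Graded spaces of finite type}
\label{sec:finite}

Let $d<\infty$, fix positive integers $m_1,\dots,m_d$, and put $\lambda\cdot z=(\lambda^{m_1}z_1,\dots,\lambda^{m_d}z_d)$. A \emph{weighted homogeneous variety} is a non-empty algebraic set $Z\subset\bC^d$ that is invariant under this action of $\bT$. We say that an algebraically consistent standard graded complete Pick space $\cH$ on $X$ is of \emph{finite type} if, for some such $Z$,
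\begin{itemize}
\item $X$ is an invariant subset of $Z$ containing a neighbourhood of $0$ in $Z$, and the grading comes from this action;
\item $P(\cH)$ consists of the restrictions to $X$ of all polynomials.
\end{itemize}
Each $\cH_n$ is then finite dimensional. The set $X$ is bounded, because the coordinates are multipliers, but it need not be open or closed in $Z$.

\begin{exa}
\label{exa:finite}
(a) The restriction of a unitarily invariant complete NP-space with $d<\infty$ to a weighted homogeneous variety is of finite type. Algebraic consistency follows from \cite[Lemma 5.4]{Hartz17}. This covers every space $\cH_V$ with $d<\infty$.

(b) Let $\sum_{\alpha\ne0}b_\alpha z^\alpha$ be a power series in $d$ variables that converges near $0$, with $b_\alpha\ge0$ for all $\alpha$ and $b_\alpha>0$ for $|\alpha|=1$. On $X=\{z:\sum b_\alpha|z^\alpha|^2<1\}$, consider the complete Pick space $\cH(a)$ with kernel
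\[
\Big(1-\sum_\alpha b_\alpha z^\alpha\ol w^\alpha\Big)^{-1}=\sum_\alpha a_\alpha z^\alpha\ol w^\alpha .
\]
The monomials form an orthogonal basis, $\|z^\alpha\|^2=1/a_\alpha$, and $X$ is the set where $\sum a_\alpha|z^\alpha|^2$ is finite. A weak* continuous character agrees on the polynomials with evaluation at a point of $\bC^d$. It is bounded on $\cH(a)$ by Theorem \ref{thm:AHMR} (b), so this point lies in $X$. Hence $\cH(a)$ is of finite type.
\end{exa}

\begin{lem}
\label{lem:charts}
Let $\cH$ be of finite type, and let $Z_1,\dots,Z_r$ be the irreducible components of $Z$. For each $j$, there is a non-empty connected set $U_j\subset X\cap Z_j$, open in $Z$ and consisting of smooth points of $Z$, on which all functions in $\cH$ are holomorphic.
\end{lem}

\begin{proof}
The set $Z$ is invariant under $z\mapsto\lambda\cdot z$ for all $\lambda\in\bC$. The Zariski closure of $\bC\cdot Z_j$ is irreducible and lies between $Z_j$ and $Z$, so it equals $Z_j$. Hence $0\in Z_j$. The smooth points of $Z$ that lie on $Z_j$ form an open subset of $Z$ which is dense in $Z_j$. Therefore $X$ contains a non-empty open set of such points.

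Since $\cH$ has an orthonormal basis of polynomials, $K_\cH(z,z)$ is lower semicontinuous. By Baire's theorem, it is bounded on a smaller connected open set $U_j$. On $U_j$, every function in $\cH$ is a uniform limit of polynomials.
\end{proof}

The next lemma reduces questions about $A(\cH)$ to questions about $\Mult(\cH)$. We regard $X$ as a subset of the character space of $A(\cH)$.

\begin{lem}
\label{lem:extend}
Let $\cH$ and $\cK$ be algebraically consistent standard graded complete Pick spaces on $X$ and $Y$, and let $\Phi:A(\cH)\to A(\cK)$ be an isomorphism. Suppose that $\Phi^*(Y)$ meets $X$, which is automatic if $\cH$ is of finite type. Then $\Phi$ extends to an isomorphism of $\Mult(\cH)$ onto $\Mult(\cK)$, and the extension is isometric if $\Phi$ is.
\end{lem}

\begin{proof}
Let $\Delta$ be the character space of $A(\cH)$. We claim that $X$ is dense in $\Delta$ for the Gelfand topology, and that it is a connected component of $\Delta$ for the norm topology.

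Suppose that $\chi\in\Delta$ is bounded on $P(\cH)$ for the norm of $\cH$. Its continuous extension to $\cH$ is weak* continuous on $\Mult(\cH)$. It is multiplicative there, because $P(\cH)$ is weak* dense and multiplication is separately weak* continuous. Hence $\chi\in X$.

For any $\chi\in\Delta$, \eqref{eq:hom} gives $|\chi(D_sf)|\le(1-s^2)^{-1/2}\|f\|_\cH$. So $\chi\circ D_s\in X$, and letting $s\to1$ proves density. If $\chi=\delta_x$, then $\chi\circ D_s$ is represented by the vector $\sum s^nK_\cH(\cdot,x)_n\in\cH$, which depends continuously on $s\in[0,1]$. This gives a norm continuous path in $X$ from $x_0$ to $x$, so $X$ is connected.

Let $r(\chi)$ be the supremum of $|\chi|$ on $S_0(\cH)\cap A(\cH)$, and suppose that $r(\chi)<1$. For $f\in P(\cH)$ with $\|f\|_\cH\le1$, apply $\chi\circ D_s$ to the multiplier $f(1-\psi)$ from Theorem \ref{thm:AHMR} (a), and let $s\to1$. This gives $|\chi(f)|\le(1-r(\chi))^{-1}$, so $\chi\in X$. Consequently, if $\chi\notin X$, there are $\psi_k\in S_0(\cH)\cap A(\cH)$ with $|\chi(\psi_k^k)|\to1$. By \eqref{eq:schwarz}, $\psi_k^k(x)\to0$ for each $x\in X$. Hence $\|\chi-\delta_x\|\ge1$, and the claim follows. It applies equally to $\cK$.

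The map $\Phi^*$ is a homeomorphism for both topologies. If $\Phi^*(Y)$ meets $X$, it therefore restricts to a bijection $F:Y\to X$, and $\Phi(\varphi)=\varphi\circ F$. Taking pointwise limits of Fej\'er means shows that $C_F$ maps $\Mult(\cH)$ into $\Mult(\cK)$ with norm at most $\|\Phi\|$. The same argument applies to $F^{-1}$.

Finally, let $\cH$ be of finite type. The map $\chi\mapsto(\chi(z_1),\dots,\chi(z_d))$ is a continuous injection of $\Delta$ into $Z$. As $X$ contains a neighbourhood of $0$ in $Z$, it has interior points in $\Delta$ for the Gelfand topology. So it meets the dense set $\Phi^*(Y)$.
\end{proof}

\section{Graded spaces with the same multipliers}
\label{sec:equal}

Two complete Pick spaces with the same multipliers can be different \cite[Example 3.6]{Hartz17}. They coincide if both are standard graded for one and the same circle action \cite[Proposition 6.9]{Hartz17}. Here we allow two unrelated actions. The first step is a lower bound for the norm, in one space, of a function that is homogeneous in the other.

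\begin{lem}
\label{lem:lower}
Let $\cH$ and $\cK$ be complete Pick spaces on the same set, and let $\cK$ be standard graded with base point $y_0$. Suppose that $\Mult(\cH)\subset\Mult(\cK)$ and that the inclusion has norm at most $C$. Then
\[
\|f\|_\cK\le C\,K_\cH(y_0,y_0)^{1/2}\,\|f\|_\cH\qquad(f\in\cH\cap\cK_n,\ n\ge0).
\]
\end{lem}

\begin{proof}
Assume that $\|f\|_\cH=1$, and let $u=K_\cH(y_0,y_0)^{1/2}/K_\cH(\cdot,y_0)\in\Mult(\cH)$. The kernel $u(x)\ol{u(y)}K_\cH(x,y)$ defines a complete Pick space with base point $y_0$ and with the same multiplier norm as $\cH$. In this space, $uf$ is a unit vector. By Theorem \ref{thm:AHMR} (a), there is $\psi\in\Mult(\cH)$ with $\psi(y_0)=0$ such that $h=u(1-\psi)$ satisfies $\|hf\|_{\Mult(\cH)}\le1$.

Now expand $h$ in $\cK$. Its constant term is $h(y_0)=K_\cH(y_0,y_0)^{-1/2}$, so the component of $hf$ in $\cK_n$ is $h(y_0)f$. Thus
\[
h(y_0)\|f\|_\cK\le\|hf\|_\cK\le\|hf\|_{\Mult(\cK)}\le C.\qedhere
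\]
\end{proof}

For the rest of this section, $\cH$ is a space of finite type on $X$, and $\cK$ is a complete Pick space on $X$ that is standard graded for some possibly different circle action. We assume that $\Mult(\cH)=\Mult(\cK)$ as sets, and we denote this algebra by $\cM$. Its two norms are equivalent, and we use that of $\Mult(\cH)$.

A \emph{symmetry torus} of $\cH$ is a torus $T$ acting on $X$, whose action includes that of the grading circle, such that $K_\cH(tx,ty)=K_\cH(x,y)$ and $t\mapsto K_\cH(tx,y)$ is continuous. It acts isometrically on $\Mult(\cH)$, and $t\mapsto f(tx)$ is continuous for every $f\in\cH$. Fix symmetry tori $T_\cH$ and $T_\cK$ of the two spaces. Except in Corollary \ref{cor:reinhardt}, one may simply take the two circles. Let $G$ be the group of bijections of $X$ that they generate. No closure is taken, so $C_g$ is an automorphism of $\cM$ for every $g\in G$.

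We use three classical facts.
\begin{enumerate}[label=(L\arabic*)]
\item The automorphism group of a connected Kobayashi hyperbolic complex manifold is a Lie group in the compact-open topology \cite[Section 5.4]{Kobayashi98}. This topology is that of pointwise convergence, since automorphisms preserve the Kobayashi distance.
\item An arcwise connected subgroup of a Lie group $L$ is a connected immersed Lie subgroup \cite{Yamabe50}. A smooth map into $L$ with values in this subgroup is smooth as a map into the subgroup \cite[Section 9.6]{HN12}.
\item Any two tori in a connected Lie group have conjugates that lie in a common torus. This follows from the conjugacy of maximal compact subgroups and of their maximal tori \cite[Sections 12.2 and 14.1]{HN12}.
\end{enumerate}

\begin{lem}
\label{lem:lie}
The group $G$ has a structure of connected Lie group for which the maps $T_\cH\to G$ and $T_\cK\to G$ are continuous. The norm of $C_g$ on $\cM$ is bounded on compact subsets of $G$, and $g\mapsto\varphi\circ g$ is weak* continuous for each $\varphi\in\cM$.
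\end{lem}

\begin{proof}
Give $X$ the weakest topology in which all elements of $\cM$ are continuous. Call a point \emph{regular} if some finite tuple of elements of $\cM$ maps an open neighbourhood of it homeomorphically onto an open subset of some $\bC^m$, in such a way that all elements of $\cM$ are holomorphic in these coordinates. These charts are compatible, so the connected components of the set of regular points are complex manifolds. The definition refers only to the algebra $\cM$. Hence each $g\in G$ permutes the components biholomorphically. Orbits of the two tori are connected, so each component is in fact invariant under $G$.

The coordinate functions belong to $\cM$. Therefore the sets $U_j$ of Lemma \ref{lem:charts} are open in $X$, carry their Euclidean topology, and consist of regular points. Let $N_j$ be the component containing $U_j$, and put $N=N_1\cup\dots\cup N_r$. If $\varphi\in\cM$ vanishes on $N$, then it vanishes on $\bT\cdot U_j$ for each $j$. Its homogeneous components are then polynomials that vanish on $U_j$, and hence on $Z_j$. So $\varphi=0$, that is, $N$ is a set of uniqueness for $\cM$.

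The inclusion of $N_j$ in $\bC^d$ is bounded, injective and holomorphic, so $N_j$ is hyperbolic. By (L1), $L=\prod_j\Aut(N_j)$ is a Lie group, and both tori map continuously into it. The restriction homomorphism $G\to L$ is injective. Indeed, if $g$ is the identity on $N$, then $\varphi\circ g=\varphi$ for all $\varphi\in\cM$, and $\cM$ separates points. The image of $G$ is generated by two tori, so it is arcwise connected. Now (L2) provides the Lie group structure.

Let $S\subset G$ be the compact set of products $st$ with $s\in T_\cH$ and $t\in T_\cK$. Then $G=\bigcup_kS^k$. By Baire's theorem, some $S^k$ has interior points, so every compact subset of $G$ lies in a power of $S$. Each torus acts isometrically for one of the two norms of $\cM$. Hence $\|C_g\|$ is bounded on every power of $S$.

Finally, if $g_i\to g$ in $G$, then the sequence $(\varphi\circ g_i)$ is bounded in $\cM$ and converges to $\varphi\circ g$ pointwise on $N$. As $N$ is a set of uniqueness, $\varphi\circ g$ is its only weak* cluster point.
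\end{proof}

\begin{thm}
\label{thm:equal}
Let $\cH$ be a space of finite type on $X$, and let $\cK$ be a complete Pick space on $X$ that is standard graded for some circle action. If $\Mult(\cH)=\Mult(\cK)$ as sets, then $\cH=\cK$ with equivalent norms.
\end{thm}

\begin{proof}
Let $\Lambda,\Lambda'\subset G$ be the images of the grading circles of $\cH$ and $\cK$, and let $dg$ be left Haar measure on $G$. For $f\in\cM$, Lemma \ref{lem:lie} shows that $g\mapsto f\circ g$ is locally bounded and weakly continuous as a map into $\cH$. Hence the functions $g\mapsto\|f\circ g\|_\cH$ and
\[
\kappa(g)=K_\cH(g^{-1}x_0,g^{-1}x_0)=\sup\{|f(g^{-1}x_0)|^2:f\in\cM,\ \|f\|_\cH\le1\}
\]
are lower semicontinuous, and so measurable.

Let $\Omega\subset G$ be a compact set with non-empty interior such that $\Lambda\Omega=\Omega$. We claim that there is a constant $C_\Omega$ with
\begin{equation}
\label{eq:average}
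C_\Omega^{-1}\|f\|_\cH^2\le\int_\Omega\|f\circ g\|_\cH^2\,dg\le C_\Omega\|f\|_\cH^2\qquad(f\in\cM).
\end{equation}
For fixed $g$, the bounded $\cH$-valued function $\lambda\mapsto f\circ\lambda\circ g$ on $\bT$ has Fourier coefficients $f_n\circ g$, as one checks by evaluating at points of $X$. Left invariance, Tonelli's theorem and Parseval's identity give
\[
\int_\Omega\|f\circ g\|_\cH^2\,dg=\int_\Omega\int_\bT\|f\circ\lambda\circ g\|_\cH^2\,d\lambda\,dg=\sum_{n=0}^\infty\int_\Omega\|f_n\circ g\|_\cH^2\,dg .
\]
It thus suffices to prove \eqref{eq:average} for $f\in\cH_n$, with a constant independent of $n$.

Let $B$ be a bound for the norm of $C_g$ on $\cM$ as $g$ ranges over $\Omega\cup\Omega^{-1}$, and let $g\in\Omega$. By \eqref{eq:hom},
\[
\|f\circ g\|_\cH\le\|f\circ g\|_\cM\le B\|f\|_\cH .
\]
For the other direction, apply Lemma \ref{lem:lower} to $\cH$ and the graded space $\cH\circ g$. The base point of the latter is $g^{-1}x_0$, and $f\circ g$ is homogeneous in it. We obtain
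\[
\|f\|_\cH^2\le B^2\kappa(g)\,\|f\circ g\|_\cH^2 .
\]
Since $\kappa$ is finite, $\int_\Omega\kappa(g)^{-1}\,dg>0$, and \eqref{eq:average} follows.

Fix one such $\Omega$. The set $\Omega'=\Lambda\Lambda'\Omega$ has the same properties. For $\mu\in\Lambda'$ and $f\in\cM$, we have $\mu\Omega\subset\Omega'$, so
\[
\|f\circ\mu\|_\cH^2\le C_\Omega\int_\Omega\|f\circ\mu\circ g\|_\cH^2\,dg\le C_\Omega\int_{\Omega'}\|f\circ g\|_\cH^2\,dg\le C_\Omega C_{\Omega'}\|f\|_\cH^2 .
\]
Using $\mu^{-1}$ as well, we see that $\|f\circ\mu\|_\cH$ is comparable to $\|f\|_\cH$, uniformly in $f$ and $\mu$.

Let $f=\sum f_n'$ be the homogeneous expansion of $f\in\cM$ in $\cK$. Averaging over the grading circle of $\cK$ and using Parseval's identity again shows that $\|f\|_\cH^2$ is comparable to $\sum\|f_n'\|_\cH^2$. Moreover, $\|f_n'\|_\cH$ is comparable to $\|f_n'\|_\cK$, uniformly in $f$ and $n$. One inequality is Lemma \ref{lem:lower}, and the other follows from $\|f_n'\|_\cH\le\|f_n'\|_\cM$ and \eqref{eq:hom} for $\cK$. So the norms of $\cH$ and $\cK$ are equivalent on $\cM$, which is dense in both function spaces.
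\end{proof}

It remains to bring the two gradings into a compatible position. For homogeneous varieties in the ball, this is achieved by the disc trick of Davidson, Ramsey and Shalit \cite{DRS11}. For homogeneous varieties in operator balls, a ``two-circle trick'' serving this purpose was recently introduced in \cite{SSSS26}. We use conjugacy of tori, a method that goes back to Sunada's work on Reinhardt domains \cite{Sunada78} and also appears in \cite{ADS26}.

\begin{prop}
\label{prop:commute}
There is $g\in G$ such that $g^{-1}T_\cH\,g$ commutes with $T_\cK$. For any such $g$, we have $P(\cH)\circ g=P(\cK)$, and the spaces $\cH\circ g$ and $\cK$ have the same base point.
\end{prop}

\begin{proof}
The existence of $g$ follows from Lemma \ref{lem:lie} and (L3). The grading circles of $\cH\circ g$ and $\cK$ then commute, so their unique fixed points agree.

Each finite dimensional space $\cH_n\circ g$ is invariant under the grading circle of $\cK$. It is therefore spanned by elements that are homogeneous in $\cK$. Applying this to the finitely many spaces that contain the functions $z_i\circ g$, we see that the unital algebra $Q=P(\cH)\circ g$ is generated by finitely many homogeneous elements of $\cK$ of positive degree. So $Q$ is the algebraic sum of the spaces $Q\cap\cK_m$, each of which is finite dimensional. But $Q$ is weak* dense in $\cM$, and hence dense in $\cK$. It follows that $Q\cap\cK_m=\cK_m$ for all $m$.
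\end{proof}

\section{Isomorphism results}
\label{sec:iso}

We now combine the preceding sections. In the first theorem, only one of the spaces has to be of finite type. If both are, then the condition $P(\cH)\circ F=P(\cK)$ says that $F$ and $F^{-1}$ are polynomial maps.

\begin{thm}
\label{thm:main}
Let $\cH$ be a space of finite type on $X$, and let $\cK$ be an algebraically consistent standard graded complete Pick space on $Y$. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item There is an algebraic isomorphism of $A(\cH)$ onto $A(\cK)$.
\item There is an algebraic isomorphism of $\Mult(\cH)$ onto $\Mult(\cK)$.
\item There are a bijection $F:Y\to X$ with $P(\cH)\circ F=P(\cK)$ and a constant $C\ge1$ such that
\[
C^{-1}K_\cK\le K_\cH\circ F\le C\,K_\cK .
\]
\end{enumerate}
The same equivalence holds with isometric isomorphisms in {\rm(i)} and {\rm(ii)} and with $C=1$ in {\rm(iii)}.

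Moreover, for every isomorphism $\Phi$ as in {\rm(i)} or {\rm(ii)}, there is a bijection $F_0:Y\to X$ such that $C_{F_0}:\cH\to\cK$ is bounded and invertible and
\[
M_{\Phi(\varphi)}=C_{F_0}M_\varphi C_{F_0}^{-1}\qquad\text{for all }\varphi .
\]
In particular, $\Phi$ and $\Phi^{-1}$ are completely bounded.
\end{thm}

\begin{proof}
If (iii) holds, then $F$ induces isomorphisms as in (i) and (ii) by \eqref{eq:aron}, and they are isometric if $C=1$. By Lemma \ref{lem:extend}, an isomorphism as in (i) extends to one as in (ii), and an isometric one remains isometric.

Let $\Phi$ be as in (ii). By Corollary \ref{cor:comp}, it is composition with a bijection $F_0:Y\to X$. The graded space $\cK'=\cK\circ F_0^{-1}$ on $X$ has the same multipliers as $\cH$. By Theorem \ref{thm:equal}, $\cK'=\cH$ with equivalent norms. This proves the final assertion.

Choose $g$ as in Proposition \ref{prop:commute} for $\cH$ and $\cK'$, and put $F=g\circ F_0$. Then $P(\cH)\circ F=P(\cK)$. Since $F$ also induces an isomorphism of the multiplier algebras, $C_F:\cH\to\cK$ is invertible by what we have just proved. This gives (iii).

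If $\Phi$ is isometric, then both tori act isometrically on $\Mult(\cH)$, and hence so does $g$. Thus $\cH\circ F$ and $\cK$ have the same multiplier norm and the same base point. These data determine the kernel of a complete Pick space \cite[Corollary 3.2]{Hartz17}, so $K_\cH\circ F=K_\cK$.
\end{proof}

The final assertion has content already for a single space on the disc.

\begin{cor}
Let $d<\infty$. A unitarily invariant complete NP-space is invariant under composition with $\Aut(\bB_d)$ if and only if its multiplier algebra is.
\end{cor}

\begin{proof}
If $\Mult(\cH)$ is invariant, apply Theorem \ref{thm:main} to the resulting automorphisms. If $\cH$ is invariant, then the composition operators are bounded and invertible by the closed graph theorem, and they conjugate multipliers to multipliers.
\end{proof}

For the spaces of Example \ref{exa:finite} (b), the classification can be read off from the coefficients. A permutation $\sigma$ acts on multi-indices by $(\sigma\alpha)_{\sigma(i)}=\alpha_i$. When the reciprocals of the kernels are polynomials, the isometric statement below is due to Ahmed, Das and Sahu \cite{ADS26}.

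\begin{cor}
\label{cor:reinhardt}
Let $\cH(a)$ and $\cH(a')$ be spaces in $d$ variables as in Example \ref{exa:finite} {\rm(b)}. Their multiplier algebras are algebraically isomorphic if and only if there are a permutation $\sigma$, a vector $r\in(0,\infty)^d$ and $C\ge1$ such that
\[
C^{-1}\le\frac{r^\alpha a_\alpha}{a'_{\sigma\alpha}}\le C\qquad\text{for all }\alpha .
\]
They are isometrically isomorphic if and only if this is possible with $C=1$.
\end{cor}

\begin{proof}
Let $F(z)=(c_1z_{\sigma(1)},\dots,c_dz_{\sigma(d)})$ with $|c_i|^2=r_i$. The displayed inequalities say that $C_F$ takes the orthogonal basis of monomials of $\cH(a)$ to an orthogonal basis of $\cH(a')$ with comparable norms. They also imply that $F$ matches the two domains. So it suffices to show that $F$ in Theorem \ref{thm:main} can be chosen in this form.

Carry out the proof of that theorem with $\bT^d$ as the symmetry torus of both spaces. Then $F^{-1}\bT^dF$ commutes with $\bT^d$. The function $z_i\circ F$ spans a joint eigenspace of the first torus. So it is an eigenvector of the second, and hence a multiple of a monomial. These $d$ monomials generate the polynomial ring, so they are the coordinate functions in some order.
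\end{proof}

We return to unitarily invariant spaces. The next theorem removes both tameness and finiteness of the dimension from \cite[Theorems 11.3 and 11.5]{Hartz17}. Once Corollary \ref{cor:comp} and Lemma \ref{lem:extend} are available, we can argue along the lines of \cite[Sections 9--11]{Hartz17}, using the disc trick of \cite{DRS11}. We give the details, since $d=\infty$ is allowed.

\begin{thm}
\label{thm:unitary}
Let $1\le d\le\infty$. Let $\cH$ and $\cK$ be unitarily invariant complete NP-spaces with coefficients $(a_n)$ and $(a_n')$, and let $V,W\subset\bC^d$ be homogeneous varieties different from $\{0\}$. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item There is an algebraic isomorphism of $A(\cH_V)$ onto $A(\cK_W)$.
\item There is an algebraic isomorphism of $\Mult(\cH_V)$ onto $\Mult(\cK_W)$.
\item The ratios $a_n/a_n'$ are bounded above and away from $0$, and there are $C\ge1$ and a bounded invertible linear map $L:\ol{\operatorname{span}}\,W\to\ol{\operatorname{span}}\,V$ with $L(W)=V$ such that, as kernels on $W$,
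\begin{equation}
\label{eq:tensor}
C^{-1}\langle z,w\rangle^n\le\langle Lz,Lw\rangle^n\le C\langle z,w\rangle^n\qquad(n\ge1).
\end{equation}
\end{enumerate}
If $d<\infty$, then \eqref{eq:tensor} may be replaced by the condition that $\|Lw\|=\|w\|$ for all $w\in W$.

For any $d$, an isometric isomorphism exists in {\rm(i)}, or in {\rm(ii)}, if and only if $a_n=a_n'$ for all $n$ and some unitary between the closed spans maps $W$ onto $V$.
\end{thm}

\begin{proof}
Let $X$ and $Y$ be the domains of $\cH_V$ and $\cK_W$. We use two elementary facts about holomorphic maps $h:\bD\to\ol{\bB_d}$. If $h$ is not constant, it takes values in $\bB_d$. If $h(0)=0$, then $\|h(t)\|\le|t|$, and equality at one point $t\neq0$ forces $h$ to be linear.

(iii) $\Rightarrow$ (i). Setting $z=w$ in \eqref{eq:tensor} and letting $n\to\infty$ shows that $L$ preserves norms on $W$. The two sequences are summable or not together, so $L(Y)=X$. Multiplying \eqref{eq:tensor} by $a_n$ and summing gives inequalities of the form \eqref{eq:aron}. The resulting isomorphism preserves degrees, so it maps $A(\cH_V)$ onto $A(\cK_W)$.

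(i) $\Rightarrow$ (ii). Let $\chi$ be a character of $A(\cH_V)$. By \eqref{eq:hom}, there is $z\in\bC^d$ with $\chi(\langle\cdot,e\rangle)=\langle z,e\rangle$ for all $e\in\bC^d$. The functions $\langle\cdot,e\rangle^n$ span a dense subspace of $\cH_n$, so $\chi(p|_X)=p(z)$ for all $p\in\cH_n$. Thus $z$ determines $\chi$ and lies in $V$. The choice $p=\langle\cdot,z\rangle^n$ gives $\|z\|^{2n}\le a_n^{-1/2}\|z\|^n$ for all $n$, whence $\|z\|\le1$.

Now let $\Phi$ be an isomorphism as in (i), and let $w\in W$ be a unit vector. The point $z$ associated with $\delta_{tw}\circ\Phi$ is an injective function of $t\in\bD$. This function is weakly holomorphic, and hence holomorphic, so it takes values in $V\cap\bB_d\subset X$. Lemma \ref{lem:extend} therefore applies.

(ii) $\Rightarrow$ (iii). By Corollary \ref{cor:comp}, the isomorphism is composition with a bijection $F:Y\to X$. As above, $F$ and $F^{-1}$ are holomorphic and injective on discs through $0$. So $F(W\cap\bB_d)=V\cap\bB_d$.

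We first arrange that $F(0)=0$. Suppose that $v=F(0)\ne0$, and put $u=F^{-1}(0)$, $r=\|u\|$ and $\tau(t)=(r-t)/(1-rt)$. The map $h(t)=F(\tau(t)u/r)$ satisfies $h(0)=0$ and $h(r)=v$, so $\|v\|\le\|u\|$. By symmetry, equality holds, and $h$ is linear. Since $\tau$ is an involution, this means that
\[
F(tu/r)=\tau(t)v/r,\qquad F^{-1}(tv/r)=\tau(t)u/r\qquad(t\in\bD).
\]
As $\tau(r)=0$ and $\tau(-r)>r$, there are $\lambda,\mu\in\bT$ with $\lambda\tau(\mu r)=r$. The bijection $w\mapsto F(\lambda F^{-1}(\mu F(w)))$ then fixes $0$. It induces an isomorphism, which is isometric if the original one is.

Assume now that $F(0)=0$, and let $\Phi$ be the induced isomorphism. The Schwarz lemma for $F$ and $F^{-1}$ gives $\|F(w)\|=\|w\|$, and then $F(tw)=tF(w)$, for $w\in W\cap\bB_d$ and $|t|\le1$. Multipliers are determined by their values in the open ball, so $\Phi$ maps $(\cH_V)_n$ onto $(\cK_W)_n$. Let $L:W\to V$ be the homogeneous extension of $F|_{W\cap\bB_d}$, and let $B=\max(\|\Phi\|,\|\Phi^{-1}\|)$. Applying \eqref{eq:hom} and \eqref{eq:aron} to the spaces of degree $n$, we find that
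\[
B^{-2}a_n'\langle z,w\rangle^n\le a_n\langle Lz,Lw\rangle^n\le B^2a_n'\langle z,w\rangle^n
\]
as kernels on $W$. Taking $z=w\ne0$ gives $B^{-2}\le a_n/a_n'\le B^2$, and \eqref{eq:tensor} follows with $C=B^4$. For $n=1$, it says that $\|\sum c_iLw_i\|$ is comparable to $\|\sum c_iw_i\|$ for all finite linear combinations of points of $W$. So $L$ extends to a bounded invertible linear map between the closed spans.

In the isometric case $B=1$, so $a_n=a_n'$ and $L$ is unitary. Conversely, such data give an isometric isomorphism in the first step, and the second step preserves isometry.

Finally, let $d<\infty$. Suppose that the sequences are comparable and that $L$ is only known to preserve norms on $W$. Extend $L$ to an invertible map of $\bC^d$. Then (i) holds by the implication (iii) $\Rightarrow$ (i) of \cite[Theorem 11.5]{Hartz17}, which rests on \cite{DRS11,Hartz12} and does not involve tameness.
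\end{proof}

We close by showing that the simpler geometric condition is not sufficient when $d=\infty$.

\begin{exa}
Write $\ell^2$ as an orthogonal sum of planes $E_k=\bC^2$, indexed by the even integers $k\ge4$. In $E_k$, let $W_k$ be the union of the $k$ lines $\bC(1,\zeta)$ with $\zeta^k=1$, and let $V_k$ be the union of the lines $\bC(2,\zeta)$. Then $W=\bigcup W_k$ and $V=\bigcup V_k$ are homogeneous varieties. The bounded invertible map that acts on each plane as $\sqrt{2/5}\operatorname{diag}(2,1)$ takes $W$ onto $V$ and preserves norms on $W$.

Suppose that some $L$ satisfied condition (iii). Three distinct lines of $W$, or of $V$, are linearly dependent exactly when they lie in the same $E_k$. Hence $L(W_k)=V_k$. For $n=k-1$, the vectors $w^{\otimes n}$ with $w\in W_k$ span the $n$-th symmetric power of $E_k$. So \eqref{eq:tensor} gives
\[
C^{-1}\|z\|^{2n}\le\|Lz\|^{2n}\le C\|z\|^{2n}\qquad(z\in E_k).
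\]
Thus the singular values of $L|_{E_k}$ tend to $1$. This is impossible, because $W_k$ contains two orthogonal unit vectors, whereas $|\langle v,v'\rangle|\ge3/5$ for all unit vectors $v,v'\in V_k$. Therefore $\Mult(\cH_V)$ and $\Mult(\cH_W)$ are not isomorphic for any unitarily invariant complete NP-space $\cH$.
\end{exa}

\end{document}
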